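# The second-order delay of anomaly search over composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** One of $M$ cells is anomalous, $K$ cells can be probed per step, and the distributions have unknown parameters. The optimal expected delay at error level $\alpha$ is known to be $(1+o(1))L/I$, where $L\approx\log(1/\alpha)$. For exponential families we determine the next term, for every $M\ge3$, every $K$ and almost every parameter. Apart from two cases where it has order $\sqrt L$, the delay is
$$\frac{L+(\kappa/2+\Gamma+o(1))\log L}{I}.$$
Here $\kappa$ is an explicit integer and $\Gamma$ is the value of a convex program. When $\Gamma=0$, our upper and lower bounds agree up to an additive constant.

## 1. The problem and previous results

There are $M\ge3$ cells. Cell $i$ yields i.i.d. observations with density $f(y|\theta_i)$, independently of the other cells. The family
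$$f(y|\vartheta)=\exp(\vartheta\cdot y-\psi(\vartheta)),\qquad y\in\mathbb R^d,$$
is a minimal exponential family. Let $\Theta_0,\Theta_1$ be disjoint compact convex subsets of the interior of its natural parameter space. Exactly one cell, the *target* $m$, has its parameter in $\Theta_1$. The other cells are *normal*, have parameters in $\Theta_0$, and are indexed by $j$.

We treat the two models for which Hemo, Gafni, Cohen and Zhao [1] state optimality theorems.

- **Model 1 (no side information).** Both sets have nonempty interior and $C^2$ boundary. For $d=1$ they are intervals.
- **Model 2 (known normal law).** $\Theta_0$ is a point and $\Theta_1$ has nonempty interior.

A policy adaptively probes at most $K$ distinct cells per step, stops at time $\tau$, and declares a cell $\delta$. It may randomize. It is *$\alpha$-correct* if $P_\theta(\tau<\infty,\ \delta\ne m)\le\alpha$ for all $\theta=(\theta_1,\dots,\theta_M)$. Put
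$$L=\log\frac{M-1}{\alpha},\qquad \ell=\log L.$$

**Previous results.** Theorems 1–3 of [1] give first-order optimality, $E\tau\sim L/I$, for $K=1$ and large $M$. They extend work of Cohen and Zhao [2] on known distributions. First-order optimality is also known for controlled sensing in exponential families [3, 4]. Tsopelakos, Fellouris and Milenkovic [5] recently proved it for nonparametric anomaly identification with several probes per step. See also [6] for general bandit identification. These results leave an $o(L)$ term undetermined.

Sharper results are known in more restricted settings:

- Keener [7] and Lalley and Lorden [8] treat controlled sampling with finitely many parameter values.
- Pollak and Siegmund [9] and Pollak [10] obtain a $\frac12\log L$ term for one stream with a simple null.
- Dragalin, Tartakovsky and Veeravalli [11] and Liu and Song [12] obtain $\sqrt L$ terms for simple hypotheses without sampling control.

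I know of no earlier matching second-order bounds that combine sampling control with continuous composite hypotheses.

## 2. New results

Let $D$ denote Kullback–Leibler divergence. For $\vartheta\in\Theta_r$, let $\lambda(\vartheta)$ minimize $D(\vartheta\|\cdot)$ over $\Theta_{1-r}$, and let $J(\vartheta)$ be the minimum. Write
$$J_i=J(\theta_i),\quad a=J_m,\quad b=\min_jJ_j,\quad s=\sum_j1/J_j,\quad h=bs>1.$$

### The first-order rate

Let $\mathcal P=\{u\in[0,1]^M:\sum_iu_i\le K\}$ and
$$\Psi(u)=au_m+\min_jJ_ju_j,\qquad I=I(\theta)=\max_{u\in\mathcal P}\Psi(u).$$
Setting $u_j=v/J_j$ turns this into the fractional knapsack problem of maximizing $au_m+v$ subject to $u_m\le1$, $v\le b$ and $u_m+sv\le K$. Hence a maximizer $w$ is given by $w_j=v/J_j$ and
$$\begin{cases}w_m=1,\quad v=\min(b,(K-1)/s)&\text{if }as\ge1,\\ v=\min(b,K/s),\quad w_m=\min(1,(K-h)^+)&\text{if }as<1.\end{cases}$$

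Let $F(\theta)$ be the smallest face of $\mathcal P$ containing $w$. Let $\mathcal R$ be the union of the following four relatively open regimes. In R3 and R4 we also require that $b$ is attained at a unique cell $j_*$.

| Regime | Conditions | $w_m$ | $v$ | Equations of $F(\theta)$ |
|---|---|---|---|---|
| R1 | $as>1,\ h>K-1$ | $1$ | $(K-1)/s$ | $u_m=1,\ \sum u_i=K$ |
| R2 | $as<1,\ h>K$ | $0$ | $K/s$ | $u_m=0,\ \sum u_i=K$ |
| R3 | $as<1,\ K-1<h<K$ | $K-h$ | $b$ | $u_{j_*}=1,\ \sum u_i=K$ |
| R4 | $h<K-1$ | $1$ | $b$ | $u_m=u_{j_*}=1$ |

### The second-order constants

Put $(\kappa_1,\kappa_0)=(1,1)$ in Model 1 and $(\kappa_1,\kappa_0)=(d,0)$ in Model 2. Define
$$\kappa=\kappa_1\mathbf 1\{w_m>0\}+\kappa_0\mathbf 1\{v>0\}.$$

Call $B=\{i:w_i=0\}$ the set of *blind* cells. The *slice* of $\theta$ consists of the parameters $\theta'$ that have the same target and agree with $\theta$ outside $B$. Let $\mathcal C(\theta)$ be the part of the slice where $I(\theta')>I(\theta)$. Primes denote quantities evaluated at $\theta'$. Blind cells occur in two ways.

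- If $K=1$ and $as\ge1$, all normal cells are blind, and $\mathcal C(\theta)$ is given by $a's'<1$.
- If $as<1$ and $h\ge K$, only the target is blind, and $\mathcal C(\theta)$ is given by $a's'>1$.

For $n\in\mathbb R_+^B$ set
$$g_\theta(n)=\frac IK\sum_{i\in B}n_i-\min_{i\in B}J_in_i,\qquad \varphi_\theta(n)=\inf_{\theta'\in\mathcal C(\theta)}\sum_{i\in B}n_iD(\theta_i\|\theta_i'),$$
$$\Gamma=\inf\{g_\theta(n):\varphi_\theta(n)\ge1\}.$$
If $B=\emptyset$, put $g_\theta=0$. If $\mathcal C(\theta)=\emptyset$, then $\varphi_\theta=\infty$ and $\Gamma=0$.

In Model 2, every $\theta\in\mathcal R$ is called *regular*. In Model 1, a point of $\mathcal R$ is *regular* if $h\ne K$ and, when $B\neq\emptyset$, every point of its slice with $a's'=1$ lies in the closure of $\mathcal C(\theta)$.

In Model 2, call $\theta$ *saturated* if $K=M$, or if $K=M-1$ and $as<1$.

Let $\nu_r$ be the uniform distribution on $\Theta_r$. Let $\nu$ be the law of $\theta$ when the target is uniform and, given the target, the coordinates are independent with laws $\nu_r$. **Almost every $\theta$ is regular or saturated** (Lemma 2).

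**Theorem 1 (upper bounds).** The policy of Section 4 is $\alpha$-correct. As $\alpha\to0$:

1. $IE_\theta\tau\le L+O(L/\ell)$, uniformly in $\theta$.
2. $IE_\theta\tau\le L+(\kappa/2+\Gamma+o(1))\ell$ at every regular $\theta$.
3. $IE_\theta\tau\le L+\kappa\ell/2+O(1)$ at every regular $\theta$ with $\Gamma=0$.

**Theorem 2 (lower bounds).**

1. For every compact $\mathcal K\subset\mathcal R$ there is a constant $C$ such that, for all small $\alpha$, every $\alpha$-correct policy and every $x\ge0$,
$$\nu\{\theta\in\mathcal K:\ IE_\theta\tau\le L+\kappa\ell/2-x\}\le Ce^{-x}.$$
2. Call a family of $\alpha$-correct policies *efficient at $\theta$* if $IE_\theta\tau\le L+O(L^\epsilon)$ for every $\epsilon>0$. If the family is efficient at almost every point of $\mathcal R$, then for every $\epsilon>0$,
$$\nu\{\theta\in\mathcal R:\ IE_\theta\tau\le L+(\kappa/2+\Gamma-\epsilon)\ell\}\to0.$$
Moreover, at almost every $\theta\in\mathcal R$ with $\Gamma>0$, it probes blind cells at least $c(\theta)\ell$ times in expectation for small $\alpha$, where $c(\theta)>0$.

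**Theorem 3 (saturated cases).** Let $\theta$ be saturated. Put $\chi=1$ if $K=M$ and $\chi=1-as$ if $K=M-1$. Let $\varsigma^2$ be the variance of $\log[f(y|\theta_j)/f(y|\lambda(\theta_j))]$ for a normal cell. Let $e_{M-1}$ be the expected maximum of $M-1$ independent standard normal variables. Then the infimum of $IE_\theta\tau$ over $\alpha$-correct policies is
$$L+\chi\varsigma e_{M-1}\sqrt{L/I}+o(\sqrt L),$$
and the policy of Section 4 attains this expansion.

The case $K=M$ of Theorem 3 is the phenomenon found in [11, 12] and is included for completeness.

**The setting of [1].** Take $K=1$. In Model 1 assume $(M-1)\min_{\Theta_1}J>\max_{\Theta_0}J$. In Model 2 assume the condition of [1], namely $D(\vartheta_0\|\vartheta_1)<(M-1)D(\vartheta_1\|\vartheta_0)$ for all $\vartheta_r\in\Theta_r$. Then $as>1$ everywhere, so every $\theta$ is regular and $\Gamma=0$. The formula $E\tau\sim L/a$ sharpens to
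$$\frac{L+\frac12\log L}{a}+O(1)\quad\text{(Model 1)},\qquad \frac{L+\frac d2\log L}{a}+O(1)\quad\text{(Model 2)},$$
and Theorem 2(1) applies to the whole parameter space.

**An example with $\Gamma>0$.** Take unit-variance Gaussians with $\Theta_0=[-3,0]$, $\Theta_1=[1,4]$, $M=3$, $K=1$ and $\theta=(1,-1,-1)$. Then $I=1$, $\kappa=1$ and $\Gamma=3+2\sqrt2$. The divergence-ratio condition of [1] holds here, yet probing the target gives only the rate $a=1/2$. This is why the preceding paragraph uses a different large-$M$ condition in Model 1.

**Scope and credit.** We do not treat the third model of [1], in which the normal cells share one unknown parameter. The exponents in the policy are chosen for the proofs and are not tuned for practice. The proofs draw on:

- mixture martingales [13];
- Rissanen's almost-everywhere converse [14];
- the Lai–Robbins and Graves–Lai change of measure [15, 16];
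- certified exploration [17];
- lowest-score-first sampling [2];
- exponential drift bounds [18].

## 3. Preliminaries

Throughout, $\alpha$ is small. Constants $c,C>0$ never depend on $\alpha$ or on the policy. They may depend on a fixed $\theta$ or $\mathcal K$, except in the proof of Theorem 1(1).

Let $\mu=\nabla\psi$. Let $H_{i,n}(\vartheta)$ be the log-likelihood of the first $n$ observations $y_{i1},\dots,y_{in}$ of cell $i$. Put
$$W_i(n)=\sum_{k\le n}(y_{ik}-\mu(\theta_i)),\qquad R_i(n)=H_{i,n}(\theta_i)-H_{i,n}(\lambda(\theta_i)).$$
Let $N_i(t)$ count the probes of cell $i$ up to time $t$. An omitted $n$ means the current count $N_i$. We have
$$H_{i,n}(\vartheta)-H_{i,n}(\vartheta')=(\vartheta-\vartheta')\cdot W_i(n)+n[D(\theta_i\|\vartheta')-D(\theta_i\|\vartheta)],\tag{1}$$
and Chernoff's bound gives
$$P(|W_i(n)|>\epsilon n)\le Ce^{-c\epsilon^2n}\qquad(0<\epsilon\le1).\tag{2}$$

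The function $\psi$ is smooth and strongly convex on the convex hull of $\Theta_0\cup\Theta_1$. So $D$ is comparable to squared distance, $\lambda(\cdot)$ and $J$ are Lipschitz, $c\le J\le C$, and
$$D(\vartheta\|\lambda)\ge J(\vartheta)+c|\lambda-\lambda(\vartheta)|^2\qquad(\vartheta\in\Theta_r,\ \lambda\in\Theta_{1-r}).\tag{3}$$

Let $\hat\theta_i$ maximize $H_{i,n}$ over $\Theta_0\cup\Theta_1$, and let $Y_i=\max_{\Theta_0}H_{i,n}-\max_{\Theta_1}H_{i,n}$. By (1) and (3),
$$|\hat\theta_i-\theta_i|\le C_0|W_i(n)|/n,\qquad |Y_j-R_j(n)|\le C|W_j(n)|^2/n.\tag{4}$$

Let $d_r=\dim\Theta_r$. By convexity, a ball of radius $\rho\le1$ centred in $\Theta_r$ has $\nu_r$-mass at least $c\rho^{d_r}$. The next lemma shows that $\kappa_r$ plays the role of the dimension of the fibres of $\lambda(\cdot)$.

**Lemma 1.** There are a measure $\omega_r$ on $\Theta_{1-r}$ and measures $\nu_{r,\lambda}$ on $\{\vartheta\in\Theta_r:\lambda(\vartheta)=\lambda\}$, all of mass at most $C$, such that $\nu_r\le\int\nu_{r,\lambda}\,\omega_r(d\lambda)$ and, for all $x\in\mathbb R^d$ and $\rho>0$,
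$$\nu_{r,\lambda}\{|\mu(\vartheta)-x|\le\rho\}\le C\rho^{\kappa_r},\qquad \omega_r\{|\lambda-x|\le\rho\}\le C\rho^{d_r-\kappa_r}.$$

*Proof.* In Model 2, $\lambda(\cdot)$ is constant on $\Theta_r$ and $d_r=\kappa_r$. Take $\omega_r$ to be a point mass and $\nu_{r,\lambda}=\nu_r$.

In Model 1, let $\mathbf n$ be the outer unit normal of $\Theta_{1-r}$. By first-order optimality, $\lambda(\vartheta)=\lambda$ exactly when $\lambda\in\partial\Theta_{1-r}$ and $\mu(\vartheta)=\mu(\lambda)+t\mathbf n(\lambda)$ for some $t\in(0,C]$. The right side is Lipschitz in $(\lambda,t)$, and $\mu$ is bi-Lipschitz. By the area formula, we may take $\omega_r$ to be surface measure and $\nu_{r,\lambda}$ to be the image of $C\,dt$. ∎

**Lemma 2.** Let $\theta\in\mathcal R$ in (a)–(c).

(a) Near $\theta$, the face $F$ is constant and $w$ is Lipschitz. There are weights $p_i\ge0$ with $p_m=\sum_jp_j=1$ such that $\sum_ip_iJ_iu_i\le I$ on $\mathcal P$, with equality on $F(\theta)$.

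(b) For $n\in t\mathcal P$,
$$It\ge\Psi(n)+g_\theta(n_B),\qquad g_\theta(n_B)\ge c\sum_{i\in B}n_i.\tag{5}$$
If $\mathcal C(\theta)\ne\emptyset$, then $1/\Gamma=\max_q\varphi_\theta(q)/g_\theta(q)\in(0,\infty)$, where $q$ ranges over probability vectors on $B$.

(c) Let $\theta$ be regular. If $\mathcal C(\theta)$ is empty, so is $\mathcal C(\hat\theta)$ for all nearby $\hat\theta$. Otherwise $\varphi_{\hat\theta}(q)\to\varphi_\theta(q)$, uniformly in $q$, as $\hat\theta\to\theta$.

(d) Almost every parameter is regular or saturated.

*Proof.* (a) In R1 and R2 take $p_j=1/(sJ_j)$. In R3 take $p_j=a/J_j$ for $j\ne j_*$ and $p_{j_*}=1-as+a/b$. In R4 take $p_{j_*}=1$. All claims follow from the table.

(b) For $B=\emptyset$, (5) is the definition of $I$. Otherwise it follows from $\min_jJ_jn_j\le\sum_jn_j/s$, since either $K=1$ and $I=a>1/s$, or $I/K=1/s>a$. The formula for $\Gamma$ follows from homogeneity. The maximum is positive because $\mathcal C(\theta)$ is bounded away from $\theta$.

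(c) The case $B=\emptyset$ follows from (a). In Model 2, the blind coordinates allowed in $\mathcal C(\hat\theta)$ do not vary within a regime. In Model 1, the blind coordinates of any point of $\mathcal C(\theta)$ are allowed for nearby $\hat\theta$, because the defining inequality is strict. Conversely, limits of points of $\mathcal C(\hat\theta)$ satisfy the weak inequality, so by regularity they lie in the closure of $\mathcal C(\theta)$. Compactness gives the first claim and pointwise convergence. The convergence is uniform because the functions are uniformly Lipschitz in $q$.

(d) We have $\nabla J(\vartheta)=\nabla^2\psi(\vartheta)(\vartheta-\lambda(\vartheta))\ne0$. So $J$ has an atomless law under $\nu_r$ whenever $d_r=d$. Thus $\{as=1\}$ is null, which settles Model 2. In Model 1, independence also makes ties among the $J_j$ and integer values of $h$ null.

If the closure condition fails, then either $1/s$ is a local maximum value of $J$ on $\Theta_1$, or $a$ is a local maximum value of $1/s$ on $\Theta_0^{M-1}$. A function on a separable metric space has only countably many local maximum values. So this event is null too. ∎

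## 4. The policy

### Stopping

For $\lambda\in\Theta_{1-r}$, define a prior that depends on the point being rejected:
$$\pi_\lambda(d\vartheta)=\frac13\delta_\lambda(d\vartheta)+\frac13\nu_r(d\vartheta)+\frac{e^{-\sqrt L|\lambda(\vartheta)-\lambda|}}{3z(\lambda)}\nu_r(d\vartheta).$$
Here $\delta_\lambda$ is a point mass, and $z(\lambda)$ gives the last term mass $1/3$. Set
$$X_i^r(n)=\inf_{\lambda\in\Theta_{1-r}}\log\int e^{H_{i,n}(\vartheta)-H_{i,n}(\lambda)}\,\pi_\lambda(d\vartheta).$$
**Stop and declare $k$ as soon as $X_k^1+\min_{i\ne k}X_i^0\ge L$ for some $k$.**

Declaring $k\ne m$ requires $X_k^1+X_m^0\ge L$. Evaluate the two integrals at the true values $\lambda=\theta_k$ and $\lambda=\theta_m$. Their product is a nonnegative martingale of mean one, so it reaches $e^L$ with probability at most $e^{-L}$. Summing over $k$ proves $\alpha$-correctness under any sampling rule.

In the analysis, write $X_i=X_i^r$ when $\theta_i\in\Theta_r$. Let $Z_t$ be the value of $X_m+\min_jX_j$ at time $t$. Then $Z_t\ge L$ implies $\tau\le t$.

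**Lemma 3.** If $\theta_i\in\Theta_r$ and $n\ge1$, then $X_i(n)\ge-\log3$ and
$$X_i(n)\ge nJ_i-C|W_i(n)|-C\log(n+1),\tag{6}$$
$$X_i(n)\ge R_i(n)-\frac{\kappa_r}2\ell-C\Big(\frac nL+\frac Ln+\frac{|W_i(n)|^2}n\Big).\tag{7}$$

*Proof.* The point mass gives the first bound. For (6), integrate the second component over $|\vartheta-\theta_i|\le1/n$ and use (1).

For (7), Lemma 1 gives $z(\lambda)\le CL^{-(d_r-\kappa_r)/2}$. Put $u=|\lambda-\lambda(\theta_i)|$ and $W=W_i(n)$. The third component gives the ball $|\vartheta-\theta_i|\le L^{-1/2}$ mass at least $cL^{-\kappa_r/2}e^{-u\sqrt L}$. On this ball, (1) and (3) give
$$H_{i,n}(\vartheta)-H_{i,n}(\lambda)\ge R_i(n)-|W|/\sqrt L-Cn/L+cnu^2-|W|u.$$
Now use $cnu^2-(|W|+\sqrt L)u\ge-C(|W|^2+L)/n$ and $|W|/\sqrt L\le|W|^2/n+n/L$. ∎

### Sampling

Identify the vertices of $\mathcal P$ with sets of cells. A *cyclic step with index $k$* probes $K$ cells, including cell $1+(k\bmod M)$.

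Call $\hat\theta$ *valid* if all cells have been sampled and exactly one coordinate lies in $\Theta_1$. Hats then denote quantities evaluated at $\hat\theta$. A valid $\hat\theta$ is *certified* if either

- $N_i\ge\ell^8$ for all $i$; or
- every positive $\hat w_i$ is at least $1/\ell$, and $\varphi_{\hat\theta}(N_{\hat B})\ge\ell+\sqrt\ell$.

A certified $\hat\theta$ is *mature* if $N_i\ge\ell^8$ for all $i\notin\hat B$.

**Phase I (learning).** If $\hat\theta$ is certified, take a *tracking step*: probe a random vertex of $F(\hat\theta)$ with mean $\hat w$. Otherwise take an *exploration step*.

The $k$-th exploration step is *directed* if $\sqrt\ell<k\le\ell^2$, $\hat\theta$ is a valid point of $\mathcal R$, and $\mathcal C(\hat\theta)\ne\emptyset$. A directed step draws one cell of $\hat B$ from a distribution $\hat q$ maximizing $\varphi_{\hat\theta}/g_{\hat\theta}$. It probes that cell and $K-1$ cells outside $\hat B$. Otherwise the $k$-th exploration step is cyclic with index $k$.

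Phase I ends at the first time $\sigma$ at which $\hat\theta$ is mature and $\sigma\hat I\ge L-L/\ell^2$. If this has not happened by time $\lceil2L/\min J\rceil$, call that time $\sigma$ and skip to Phase III.

**Phase II (balancing).** This phase lasts $\lceil L/\ell\rceil$ steps. Freeze $\hat\theta$, but keep updating the $Y_i$. Put
$$x_{\hat m}=0,\qquad x_i=Y_i-\sum_{k\ne\hat m}\frac{Y_k}{\hat s\hat J_k}\quad(i\ne\hat m).$$
Probe a vertex $S$ of $F(\hat\theta)$ that minimizes $\sum_{i\in S}x_i$.

There is one exception. If $\hat\theta$ is saturated and $K=M-1$, compute $k_i=\lfloor(Y_i-\min_{k\ne\hat m}Y_k)/b\rfloor$ at time $\sigma$. For each $i\ne\hat m$ in turn, spend $k_i$ steps probing all cells except $i$. For the rest of the phase, probe all cells except $\hat m$.

**Phase III (fallback).** At time $t$, take a cyclic step with index $t$.

All selections are taken to be measurable.

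## 5. Proof of Theorem 1

For the analysis, let sampling continue after $\tau$.

Phase III starts by time $CL$. So for $t\ge C'L$ we have $N_m(t)\ge t/(2M)$, and (2) and Lemma 3 give $P(\tau>t)\le Ce^{-ct}$. Hence, for every event $\mathcal E$,
$$E[\tau;\mathcal E]\le CL\,P(\mathcal E)+C.\tag{8}$$

### 5.1 A good event

Let $\Omega$ be the event that the following four statements hold.

- (Ω1) $|W_i(n)|\le n/\ell^3$ for all $i$ and all $n\ge\ell^8$.
- (Ω2) $\sum_i[\max_{\Theta_0\cup\Theta_1}H_{i,n_i}-H_{i,n_i}(\theta_i)]<\ell+\sqrt\ell$ whenever $0\le n_i\le\ell^8$ for all $i$.
- (Ω3) At most $\ell^{10}$ tracking steps use an immature estimate.
- (Ω4) Throughout Phase I, each $N_i$ is within $L^{2/3}$ of the sum of its conditional probing probabilities.

We claim that $P(\Omega^c)=O(1/L)$. For (Ω1) use (2), and for (Ω4) use Azuma's inequality.

For (Ω2), cover $\Theta_0\cup\Theta_1$ by $Cn^d$ cubes of side $c/n$. On each cube, $H_{i,n}$ exceeds its largest vertex value by at most $C$. Likelihood ratios have mean one, so
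$$E\exp[\max H_{i,n}-H_{i,n}(\theta_i)]\le Cn^d.$$
Independence, Markov's inequality and a union bound give failure probability at most $C\ell^{8M(d+1)}e^{-\ell-\sqrt\ell}=o(1/L)$.

For (Ω3), each immature tracking step has conditional probability at least $1/\ell$ of probing a cell with fewer than $\ell^8$ samples. There can be only $M\lceil\ell^8\rceil$ such probes. A binomial tail bound gives failure probability at most $e^{-c\ell^9}$.

Fix $\epsilon_0\in(0,\operatorname{dist}(\Theta_0,\Theta_1))$. Call cell $i$ *$\epsilon$-accurate* if $|\hat\theta_i-\theta_i|\le\epsilon$.

**Lemma 4.** Let $C_0\ell^{-3}\le\epsilon\le\epsilon_0$. On $\Omega$, suppose that $\hat\theta$ is certified and all cells outside $\hat B$ are $\epsilon$-accurate. Then $\hat m=m$ and
$$|\hat I-I|\le C\epsilon,\qquad |a\hat w_m+J_j\hat w_j-I|\le C\epsilon\quad\text{for all }j.$$
If $\theta\in\mathcal R$ and $\epsilon$ is small in terms of $\theta$, then also $F(\hat\theta)=F(\theta)$ and $|\hat w-w|\le C\epsilon$.

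*Proof.* The cells outside $\hat B$ include either $\hat m$ or all the others. They are classified correctly, so $\hat m=m$.

Form $\theta'$ from $\hat\theta$ by replacing each inaccurate coordinate with its true value. Then $\theta'$ lies in the slice of $\hat\theta$ and is within $C\epsilon$ of $\theta$. By (4) and (Ω1), inaccurate cells have fewer than $\ell^8$ samples.

Suppose that $\theta'\in\mathcal C(\hat\theta)$. Then some cell is inaccurate, so certification holds by its second alternative. This gives
$$\sum_{i\text{ inaccurate}}N_iD(\hat\theta_i\|\theta_i)\ge\ell+\sqrt\ell.$$
But $\hat\theta_i$ maximizes the likelihood over a convex set containing $\theta_i$. First-order optimality therefore gives $N_iD(\hat\theta_i\|\theta_i)\le H_{i,N_i}(\hat\theta_i)-H_{i,N_i}(\theta_i)$, contradicting (Ω2).

Thus $I(\theta')\le\hat I$. Equality holds, because $\theta'$ and $\hat\theta$ agree on the support of $\hat w$. The two estimates now follow from Lipschitz continuity and the identity $\hat a\hat w_m+\hat J_j\hat w_j=\hat I$.

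If $\theta\in\mathcal R$ and $\epsilon$ is small, then $\theta'$ lies in the same regime as $\theta$. We claim that $\hat w=w(\theta')$.

- If $\hat B=\emptyset$, then $\theta'=\hat\theta$.
- If $\hat v=0$, then $K=1$ and $a's'\ge1$, so both allocations probe only $m$.
- If $\hat w_m=0$, then $a's'\le1$ and $h'=\hat h\ge K$. This forces $\theta'$ into R2, where its allocation equals $\hat w$.

Lemma 2(a) finishes the proof. ∎

### 5.2 Proof of part (1)

Work on $\Omega$. After $O(\ell^8)$ exploration steps, every cell has $\ell^8$ samples and the estimate stays certified. So all but $O(\ell^{10})$ steps of Phase I are mature tracking steps. Lemma 4 applies to these with $\epsilon=C_0\ell^{-3}$. It follows that Phase II is entered, and with (Ω4) that
$$I\sigma=L-L/\ell^2+O(L/\ell^3),\qquad \Psi(N(\sigma))=I\sigma+O(L/\ell^3).\tag{9}$$

Lemma 3 and (Ω1) give $Z_t\ge\Psi(N(t))-O(L/\ell^3)$ for $t=O(L)$. The quantity $\Psi(N(t))$ never decreases, and it gains at least $c$ in every $M$ steps of Phase III. Thus $I\tau\le L+O(L/\ell)$ on $\Omega$. Inequality (8) handles $\Omega^c$. ∎

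### 5.3 Balancing costs only a constant

Fix $\theta\in\mathcal R$ and take $p$ from Lemma 2(a). Define the information lost in Phase I and the credit from blind cells by
$$\Lambda=I\sigma-\sum_{i\notin B}p_iJ_iN_i(\sigma),\qquad Q=\min\Big(\ell^2,\ \min_{i\in B}X_i(N_i(\sigma))\Big).$$
Put $Q=0$ if $B=\emptyset$.

**Lemma 5.** $IE\tau\le L+\kappa\ell/2+E[\Lambda-Q]+O(1)$.

*Proof.* On $\Omega$, Phase II is entered, (9) holds, $\hat m=m$ and $F(\hat\theta)=F(\theta)$. Also, for $i\notin B$,
$$|\hat\theta_i-\theta_i|=O(\ell^{-3}),\quad N_i(\sigma)=w_i\sigma+O(L/\ell^3),\quad R_i(N_i(\sigma))=J_iw_i\sigma+O(L/\ell^3).$$
Let $G\supset\Omega$ be the event that all these statements hold. It is determined at time $\sigma$. In Steps 1–3 we work on $G$, and $t$ ranges over Phase II.

Define
$$U_t=\sum_{i\notin B}p_iR_i-(L+\kappa\ell/2-Q),\qquad \xi_t=1+\frac1L\sum_{i\notin B}\max_{n\le N_i(t)}|W_i(n)|^2.$$
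By Lemma 2(a), $U_t$ has conditional drift exactly $I$. Its increments have uniformly bounded conditional exponential moments of some positive order. The process $\xi_t$ is nondecreasing, and by Doob's inequality its final value $\xi$ has bounded second moment.

If $v>0$, put
$$x_m^\circ=0,\qquad x_j^\circ=R_j-\sum_{k\ne m}\frac{R_k}{sJ_k},\qquad V_t^2=\sum_j\frac{(x_j^\circ)^2}{J_j}=\min_{y\in\mathbb R}\sum_j\frac{(R_j-y)^2}{J_j}.$$
If $v=0$, put $V_t=0$. Initially
$$V_\sigma=O(L/\ell^3),\qquad U_\sigma=-(1+o(1))L/\ell^2.\tag{10}$$
Every non-blind count lies in $[cL,CL]$, so (7) gives
$$Z_t-L\ge U_t-C_1V_t-C_1\xi_t.\tag{11}$$

*Step 1: the imbalance $V_t$ has negative drift.* Suppose $v>0$. We have $x^\circ\cdot w=0$, and $w$ lies in the relative interior of $F(\theta)$.

The functional $u\mapsto x^\circ\cdot u$ vanishes on all of $F(\theta)$ only if $x^\circ=0$. Indeed, in R1 and R2 vanishing forces all $x_j^\circ$ to be equal. In R3 and R4 it forces $x_j^\circ=0$ for $j\ne j_*$. In both cases, $\sum_jx_j^\circ/J_j=0$ then gives $x^\circ=0$. By compactness and homogeneity,
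$$\min_{u\in F(\theta)}x^\circ\cdot u\le-cV_t.$$

By (4), the policy's scores satisfy $|x-x^\circ|\le C\xi_t+C\ell^{-3}V_t$. So the chosen set $S$ has $\sum_{i\in S}x_i^\circ\le-cV_t/2+C\xi_t$. Let $E_t$ denote expectation given the past. Using the old minimizer $y$ in $V_{t+1}^2$ gives
$$E_tV_{t+1}^2\le V_t^2+2\sum_{i\in S}x_i^\circ+C.$$
Since $V_{t+1}-V_t\le(V_{t+1}^2-V_t^2)/(2V_t)$, there is a constant $C_2$ such that
$$E_t[V_{t+1}-V_t]\le-c\qquad\text{whenever }V_t\ge C_2\xi_t.\tag{12}$$

*Step 2: the imbalance is bounded when $U_t$ is near zero.* Positive drift and exponential moments give $P_t(U_{t+k}\le U_t+1)\le Ce^{-ck}$. So the expected number of visits of $U$ to any unit interval is at most $C$. For each fixed $\gamma'>0$ this yields
$$E_\sigma\sum_te^{-\gamma'|U_t|}\le C.\tag{13}$$

Let $\Phi_t=\exp(\gamma(V_t-C_2\xi_t)-\gamma'|U_t|)$. The increments of $V$ also have bounded exponential moments. When $V_t\ge C_2\xi_t$, (12) and Taylor expansion give
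$$E_t\Phi_{t+1}\le(1-c\gamma+C\gamma^2+C\gamma')\Phi_t.$$
When $V_t<C_2\xi_t$, we have $E_t\Phi_{t+1}\le Ce^{-\gamma'|U_t|}$. Choose $\gamma$ small, and then $\gamma'\le\gamma/(2C_1)$ small. In both cases,
$$E_t\Phi_{t+1}\le(1-c)\Phi_t+Ce^{-\gamma'|U_t|}.$$
By (10), $\Phi_\sigma\le1$. Summing over $t$ and using (13) gives $E_\sigma\sum_t\Phi_t\le C$.

Hence $\zeta_1=\gamma^{-1}\max_t(\log\Phi_t)^+$ has a bounded exponential moment, and
$$V_t\le\zeta_1+C_2\xi+|U_t|/(2C_1)\quad\text{for all }t.$$
By (11), there is a variable $\zeta=C(\zeta_1+\xi)$ with $E[\zeta^2;G]\le C$ such that
$$U_t\ge\zeta\quad\Longrightarrow\quad Z_t\ge L.\tag{14}$$

*Step 3: overshoot.* Let $T$ be the first time $t\ge\sigma$ in Phase II with $Z_t\ge L$, or the end of the phase if there is none. At the end of the phase, $U_t\ge cL/\ell$ except with probability $e^{-cL/\ell}$. By (14), the probability that there is no crossing is $O(\ell^2/L^2)$.

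Let $\zeta_2=\max_t(U_{t+1}-U_t-|U_t|)^+$. Bound the maximum by the sum, and use exponential tails and (13). This gives $E_\sigma\zeta_2\le C$.

If $T=\sigma$, then $U_T<0$. Otherwise $U_{T-1}<\zeta$, so
$$U_T\le U_{T-1}+|U_{T-1}|+\zeta_2\le2\zeta+\zeta_2.$$
Therefore $E[U_T;G]\le C$.

*Step 4: Wald's identity.* Set $T=\sigma$ on $G^c$. Then $T\le CL$ is a stopping time, and (8) gives $E\tau\le ET+O(1)$. Wald's identity and Lemma 2(a) give
$$IET-E\Lambda=E\sum_{i\notin B}p_iR_i(N_i(T)).$$
By Step 3, the event $G$ contributes at most $L+\kappa\ell/2-EQ+O(1)$ to the right side. By Cauchy–Schwarz, $G^c$ contributes at most $CL\,P(G^c)+C\sqrt{L\,P(G^c)}=O(1)$. ∎

### 5.4 The cost of learning

Fix a regular $\theta$, a small $\eta>0$, and then a sufficiently small $\epsilon\le\eta$. Each step contributes a bounded amount to $\Lambda$, so $\Omega^c$ contributes $O(1)$ to $E[\Lambda-Q]$.

*Tracking steps.* Call a tracking step *faulty* if some cell with $\hat w_i>0$ is not $\epsilon$-accurate. On $\Omega$, all other tracking steps contribute zero to $\Lambda$, by Lemmas 4 and 2(a).

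A faulty step probes an inaccurate cell with conditional probability at least $c$:

- If $\hat v=0$, then $\hat w_{\hat m}=1$.
- If $\hat v>0$, then $\hat w_i\ge c$ for all $i\ne\hat m$.
- If $\hat v>0$ and only $\hat m$ is inaccurate, then $\hat m=m$ and $\hat h=h+O(\epsilon)$. A positive $\hat w_m$ is then at least $\min(1,|K-h|/2)>0$ in Model 1, and equals $1$ in Model 2.

Let $n_\epsilon$ be the last $n$ at which $C_0|W_i(n)|>\epsilon n$ for some $i$, or zero if there is none. By (2), $n_\epsilon$ has an exponential tail. Tracking steps make at most $Mn_\epsilon$ probes of inaccurate cells. So the expected number of faulty steps is $O(1)$.

*Exploration steps.* Let $\Omega'=\{n_\epsilon<\sqrt\ell/(2M)\}$, so that $P(\Omega'^c)\le Ce^{-c\sqrt\ell}$. There are $O(\ell^8)$ exploration steps on $\Omega$, so those on $\Omega\setminus\Omega'$ contribute $o(1)$ in expectation. On $\Omega'$, all cells remain accurate after the first $M(n_\epsilon+1)\le\sqrt\ell$ exploration steps.

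**Suppose $\Gamma=0$**, which by Lemma 2(b) means $\mathcal C(\theta)=\emptyset$. By Lemma 2(c), the estimate is certified whenever all cells are accurate. So exploration contributes $O(1)$ to $E\Lambda$. Since $Q\ge-\log3$, Lemma 5 proves part (3).

**Suppose $\Gamma>0$.** Write $g=g_\theta$ and $\varphi=\varphi_\theta$. On $\Omega'$, every exploration step with index in $(\sqrt\ell,\ell^2]$ is directed and has $\hat B=B$. By Lemma 2(b,c), we may choose $\epsilon$ so that at these steps
$$g(\hat q)\le(\Gamma+\eta)\varphi(\hat q),\qquad \sup_q|\varphi_{\hat\theta}(q)-\varphi(q)|\le\eta.$$

Let $n(k)$ be the vector of counts of the cells drawn in the first $k$ directed steps. Let $q(k)$ be the sum of the distributions $\hat q$ used in those steps. Since $g$ is subadditive and $\varphi$ is superadditive,
$$g(q(k))\le(\Gamma+\eta)\varphi(q(k)).$$
By Azuma's inequality, $|n(k)-q(k)|\le\eta\ell$ for all $k\le\ell^{3/2}$, except with probability $Ce^{-c\sqrt\ell}$. Add this requirement to $\Omega'$.

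Suppose another exploration step follows the $k$-th directed step, where $k\le\ell^{3/2}$. Then certification has failed, so $\varphi_{\hat\theta}(n(k))<\ell+\sqrt\ell$. Hence
$$ck\le g(n(k))\le(\Gamma+\eta)(\ell+\sqrt\ell+\eta k)+C\eta\ell,$$
with $c,C$ independent of $\eta$. For small $\eta$, this forces exploration to end after at most $C\ell$ directed steps. The final count vector $n$ satisfies $g(n)\le(\Gamma+C\eta)\ell$.

Each directed step contributes exactly $I/K$ to $\Lambda$. Lemma 3 and the definition of $n_\epsilon$ give $Q\ge\min_{i\in B}J_in_i-C\eta\ell$ on $\Omega'$. So on $\Omega\cap\Omega'$,
$$\Lambda-Q\le g(n)+C\eta\ell+C\sqrt\ell+C\cdot\#\{\text{faulty steps}\}.$$
Take expectations, apply Lemma 5, and let $\eta\to0$. This proves part (2). ∎

## 6. Proof of Theorem 2

Take any $\alpha$-correct policy and any $\theta$ with $E_\theta\tau<\infty$. In this section, $N_i$ and $R_i$ are evaluated at time $\tau$.

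Obtain $\theta^j$ from $\theta$ by replacing $\theta_m$ and $\theta_j$ with $\lambda(\theta_m)$ and $\lambda(\theta_j)$. Its target is $j$. The log-likelihood ratio of $\theta$ against $\theta^j$ is $R_m+R_j$, whose mean is
$$\mathrm{KL}_j=aE_\theta N_m+J_jE_\theta N_j.$$
For a positive statistic $\Phi$ of the stopped data, Jensen's inequality gives
$$E_{\theta^j}[\Phi;\tau<\infty]=E_\theta[\Phi e^{-R_m-R_j}]\ge\exp(E_\theta\log\Phi-\mathrm{KL}_j).\tag{15}$$
For $\Phi=\alpha+\mathbf 1\{\delta=m\}$, the left side is at most $2\alpha$, and $E_\theta\log\Phi\ge\alpha\log\alpha\ge-1$. This recovers the classical bound
$$\Psi(E_\theta N)=\min_j\mathrm{KL}_j\ge L-C.\tag{16}$$
For $\theta\in\mathcal R$, (5) gives
$$IE_\theta\tau\ge\min_j\mathrm{KL}_j+g_\theta(E_\theta N_B).\tag{17}$$
The first term will yield $\kappa/2$, and the second will yield $\Gamma$.

Call $\theta$ *fast* if $IE_\theta\tau\le L+L^{2/3}$.

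**Lemma 6.** If $\theta$ is fast, then $E_\theta|I\tau-L|\le CL^{3/4}$. There is also a constant $c_1>0$ such that, uniformly over fast $\theta\in\mathcal K$ and $i\notin B$,
$$P_\theta(N_i<c_1L)\le CL^{-1/4}.$$

*Proof.* Changing measure on $\{\delta=m\}$ gives
$$P_\theta(R_m+R_j\le L-\ell)\le\alpha+e^{L-\ell}\alpha\le C/L.\tag{18}$$
If $aN_m+J_jN_j\le L$, then both counts are at most $CL$. By Kolmogorov's inequality, the centred log-likelihood ratios stay below $L^{3/4}/4$ up to these counts, except with probability $CL^{-1/2}$. Thus
$$P_\theta(\Psi(N)<L-L^{3/4})\le CL^{-1/2}.$$
Since $I\tau\ge\Psi(N)\ge0$ and $\theta$ is fast, both $E|I\tau-L|$ and $E[I\tau-\Psi(N)]$ are at most $CL^{3/4}$.

The maximum of $\Psi$ on $\mathcal P\cap\{u_i=0\}$ is $a$ if $i$ is normal, and $\min(b,K/s)$ if $i=m$. For $i\notin B$, the table shows that this is less than $I$, with a uniform gap on $\mathcal K$. So $\Psi(N)\le(1-c)I\tau+CN_i$.

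For small $c_1$, the conditions $\Psi(N)\ge L/2$ and $N_i<c_1L$ therefore imply $I\tau-\Psi(N)\ge cL/4$. Markov's inequality finishes the proof. ∎

**Proof of part (1).** Split $\mathcal K$ into finitely many compact pieces on which $m$ and $B$ are constant, and fix one piece.

Let $\hat\mu_i$ be the mean of the first $\lceil c_1L\rceil$ observations of cell $i$ if that many were taken, and zero otherwise. For fast $\theta$ and $i\notin B$, Lemma 6 gives
$$E_\theta\log(1+\sqrt L|\hat\mu_i-\mu(\theta_i)|)\le C+C\ell L^{-1/4}\le C.$$
Fix $j$ and apply (15) to
$$\Phi_\theta=(\alpha+\mathbf 1\{\delta=m\})\prod_{i\in\{m,j\}\setminus B}\big(1+\sqrt L|\hat\mu_i-\mu(\theta_i)|\big)^{-d-1}.$$
For fast $\theta$ in the piece, this gives $e^{-\mathrm{KL}_j}\le CE_{\theta^j}[\Phi_\theta;\tau<\infty]$.

Integrate the right side over all $\theta$ with target $m$, keeping the set $B$ fixed. Apply Lemma 1 to the coordinates in $\{m,j\}\setminus B$. The parameter $\theta^j$ does not change as these coordinates move along their fibres, so the fibre integrals pass inside $E_{\theta^j}$. For every value of $\hat\mu_i$, Lemma 1 gives
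$$\int\big(1+\sqrt L|\hat\mu_i-\mu(\vartheta)|\big)^{-d-1}\nu_{r,\lambda}(d\vartheta)\le CL^{-\kappa_r/2}.$$
The remaining factor has expectation at most $2\alpha$. Hence
$$\int_{\{\theta\text{ fast, in the piece}\}}e^{-\mathrm{KL}_j}\,d\nu\le C\alpha L^{-\kappa/2}.$$
Markov's inequality and a union bound give
$$\nu\{\theta\in\mathcal K\text{ fast}:\ \min_j\mathrm{KL}_j\le L+\kappa\ell/2-x\}\le Ce^{-x}.\tag{19}$$
Every $\theta$ counted in part (1) is fast when $\alpha$ is small. So (17) and (19) prove part (1). ∎

**Proof of part (2).** Let $\theta\in\mathcal R$ and $\theta'\in\mathcal C(\theta)$. Then $\theta'$ lies in R1 or R2. Suppose the family is efficient at both points, and let
$$\mathcal E=\Big\{\tau\ge\frac L{2I},\ \sum_{i\in B}N_i\le\sqrt L\Big\}.$$
By (5), (16) and (17), $\sum_{i\in B}E_\theta N_i\le L^{o(1)}$. Together with Lemma 6, this gives $P_\theta(\mathcal E)\to1$.

Under $\theta'$, consider
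$$\Delta=I'\tau-a'N_m-\sum_jN_j/s'.$$
Lemma 2(a) gives $\Delta\ge0$. Efficiency and (16) give $E_{\theta'}\Delta\le L^{o(1)}$. Since $\theta$ and $\theta'$ agree outside $B$,
$$a'N_m+\sum_jN_j/s'\le I\tau+C\sum_{i\in B}N_i.$$
As $I'>I$, we have $\Delta\ge cL$ on $\mathcal E$. So $P_{\theta'}(\mathcal E)\le L^{-1+o(1)}$. The data-processing inequality now gives
$$\sum_{i\in B}E_\theta N_i\,D(\theta_i\|\theta_i')\ge P_\theta(\mathcal E)\log\frac1{P_{\theta'}(\mathcal E)}-\log2\ge(1-o(1))\ell.$$

By Fubini's theorem, for almost every $\theta\in\mathcal R$ this applies to almost every $\theta'\in\mathcal C(\theta)$. These $\theta'$ are dense in $\mathcal C(\theta)$, because $\mathcal C(\theta)$ is open in the slice. Thus every finite limit point $n$ of $E_\theta N_B/\ell$ satisfies $\varphi_\theta(n)\ge1$. With (5), this gives
$$\liminf_{\alpha\to0}g_\theta(E_\theta N_B)/\ell\ge\Gamma\qquad\text{for almost every }\theta\in\mathcal R.$$
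This proves the claim about blind cells. For the remaining claim, combine it with (17) and with (19) at $x=\epsilon\ell/2$, and exhaust $\mathcal R$ by compact sets. ∎

## 7. Proof of Theorem 3

Here $J_j=b$ and $w_j=1$ for all $j$, and $w_m=K-M+1$. Put $T_0=\lfloor L/I\rfloor$ and $\tilde R_i(n)=R_i(n)-nJ_i$. Let $\operatorname{avg}$ denote the average over normal cells. The central limit theorem and bounded second moments give
$$E\min_j\tilde R_j(T_0)=-\varsigma e_{M-1}\sqrt{L/I}+o(\sqrt L).\tag{20}$$

**Lower bound.** We may assume that $\theta$ is fast. For every normal cell $k$,
$$aN_m+b[(1-\chi)\operatorname{avg}_jN_j+\chi N_k]+\chi b(\tau-N_k)\le I\tau.\tag{21}$$
For $K=M$ this follows from $N_m\le\tau$. For $K=M-1$ it follows from $b(1-\chi)=a(M-1)$ and $\sum_iN_i\le(M-1)\tau$.

Taking expectations in (21) and using (16) gives $E[\tau-N_k]=o(L)$. With Lemma 6, $E|N_k-T_0|=o(L)$. The martingale isometry then gives
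$$E\big(\tilde R_k(N_k)-\tilde R_k(T_0)\big)^2=\varsigma^2E|N_k-T_0|=o(L).$$

Now use (21) with the $k$ that minimizes $\tilde R_k(N_k)$:
$$I\tau+\tilde R_m(N_m)+(1-\chi)\operatorname{avg}_j\tilde R_j(N_j)+\chi\min_j\tilde R_j(N_j)\ge R_m+\min_jR_j.$$
The right side has mean at least $L-\ell-C$, by (18) and the bound $P_\theta(R_m+R_j\le-x)\le e^{-x}$. Take expectations. Wald's identity removes the second and third terms on the left, and (20) evaluates the fourth. This proves the lower bound.

**Upper bound.** Write $\rho_i=\tilde R_i(T_0)$ and
$$\Xi=w_m\rho_m+(1-\chi)\operatorname{avg}_j\rho_j+\chi\min_j\rho_j.$$
Collect the error terms in
$$\Upsilon=\ell^{10}+\sum_i\Big(\max_{n\le CL}\frac{|W_i(n)|^2}L+\max_{|n-T_0|\le CL/\ell}|\tilde R_i(n)-\rho_i|+\max_{n\le CL/\ell}|W_i(n)|\Big).$$
Doob's inequality gives $E\Upsilon^2=O(L/\ell)$.

We claim that on $\Omega$, at all Phase II times with $It\ge L-L/(2\ell^2)$,
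$$Z_t\ge It+\Xi-C\Upsilon.\tag{22}$$
If $K=M$, every cell is always probed, and (22) follows from (7).

Let $K=M-1$. On $\Omega$, every mature estimate has $\hat m=m$ and $\hat as<1$. Indeed, $\hat as\ge1$ would give $\hat B=\emptyset$, so the target would be accurate, contradicting $as<1$. Thus $N_i(\sigma)=w_i\sigma+O(\ell^{10})$, and the exceptional rule of Phase II is used.

By (4),
$$bk_j=\rho_j-\min_{k\ne m}\rho_k+O(\Upsilon).$$
By (Ω1), $\sum_jk_j=O(L/\ell^3)$. So by (9), these steps are complete before the times in question. Then (7) and (6) give
$$X_j\ge bt+\min_{k\ne m}\rho_k-C\Upsilon,\qquad X_m\ge as\big(\operatorname{avg}_j\rho_j-\min_j\rho_j\big)-C\Upsilon.$$
Adding these proves (22).

On $\Omega\cap\{|\Xi|+C\Upsilon\le L/(4\ell^2)\}$, (22) gives $I\tau\le L-\Xi+C\Upsilon+I$. The complement has probability $O(\ell^4/L)$. By (8) and Cauchy–Schwarz, it contributes $O(\ell^4)$ to $E\tau$ and to $E|\Xi|$. Hence $IE\tau\le L-E\Xi+o(\sqrt L)$, and (20) completes the proof. ∎
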